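\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\pth}{\mathsf p}
\newcommand{\e}{{\rm e}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\hG}{\widehat G}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A mixing time transition on the critical line]{A phase transition for the mixing time on the critical line of scale-free percolation}
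\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give each vertex of the cycle of size $N$ an independent Pareto weight of index $\tau-1$. Join two vertices with probability roughly $\beta$ times the product of their weights, divided by the $\alpha$-th power of their distance. For $\alpha>2$, the mixing exponent of the simple random walk is known to jump from $1$ to $2$ when $\gamma=\alpha(\tau-1)$ crosses the value $2$. We study the critical line $\gamma=2$, where the degrees have power-law exponent three, and find a new phase transition driven by the edge density $\beta$. The mixing time is $N^{1+\delta(\beta)+o(1)}$, for every $\beta$ if the vertices form a Poisson process and for all but countably many $\beta$ on the lattice. The function $\delta$ starts from $1$ and is positive and strictly decreasing up to a finite threshold $\beta_*$. Above $\beta_*$ it vanishes, and the mixing time on the lattice has exact order $N$. The main tool is a multiscale sprinkling argument which turns any increase of $\beta$ into a polynomial gain in resistance.
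\end{abstract}

\maketitle

\section{Introduction}
This article concerns the speed at which the simple random walk mixes on one-dimensional scale-free percolation, at the point where the variance of the degrees becomes infinite.

\subsection{Scale-free percolation and its critical line}
Scale-free percolation (SFP) was introduced on the lattice in \cite{DHH} and in the continuum in \cite{DW}. Its vertices carry weights with a tail of index $\tau-1$, and the probability of an edge decays with exponent $\alpha$ in its length. In dimension one the degrees have a tail of index $\gamma=\alpha(\tau-1)$. The model is a close relative of geometric inhomogeneous random graphs \cite{BKL} and of hyperbolic random graphs.

The value $\gamma=2$ corresponds to the power-law exponent three of the classical preferential attachment model. If $\gamma<2$, the heaviest vertices of two neighbouring large intervals are very likely to be adjacent. If $\gamma>2$ and $\alpha>2$, they are very unlikely to be. On the line $\gamma=2$ they are adjacent with a probability bounded away from $0$ and $1$ at all scales. One cannot then work at a single scale, and constants in the connection probability start to matter. For hyperbolic random graphs, for instance, the existence of a giant component at exponent three depends on such a constant \cite{BFM,FM}.

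\subsection{Random walks on spatial random graphs}
The mixing time of long-range percolation, which is SFP with constant weights, was studied in \cite{BBY} on the cycle and in \cite{CrSl} in general dimension; see \cite{MS} for recent work on the diffusive regime. Kiwi and Mitsche \cite{KM} found the spectral gap of hyperbolic random graphs with exponent below three, up to logarithms. Cipriani and Salvi \cite{CS} considered SFP on the cycle of size $N$. Up to subpolynomial corrections, they showed that the mixing time is $N^{\gamma-1}$ if $1<\gamma<2$ and $\tau<2$, and that it is $N^2$ if $\gamma>2$ and $\alpha>2$. These two phases share the boundary $\{\gamma=2,\,\alpha>2\}$, across which the exponent jumps from $1$ to $2$. We know of no result on the mixing time on this boundary.

Long-range percolation has a similar discontinuity, at $\alpha=2$. There, graph distances grow with an exponent that depends on the edge density \cite{DS,B1,B2}. Ding, Fan and Huang \cite{DFH} proved that effective resistances also grow polynomially, with an exponent that is positive at \emph{every} density. Consequences for the heat kernel are derived in \cite{FH,FHK}.

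\subsection{Our contribution}
We take $\gamma=2$ and $\alpha>2$, and let $\beta>0$ be the edge density. We show that the mixing time is governed by a resistance exponent $\delta(\beta)$ (Theorem \ref{thm:exp}), and that a threshold $\beta_*\in(0,\infty)$ separates two phases.
\begin{enumerate}[label=(\roman*)]
\item For $\beta<\beta_*$, the mixing exponent $1+\delta(\beta)$ lies strictly between $1$ and $2$. It is strictly decreasing in $\beta$ and tends to $2$ as $\beta\to0$ (Theorem \ref{thm:trans}).
\item For $\beta>\beta_*$, the exponent is frozen at $1$. The mixing and relaxation times have order $N$, with no logarithmic correction (Theorem \ref{thm:frozen}).
\end{enumerate}

Phase (i) shows that infinitely many behaviours are hidden in the jump found in \cite{CS}. Phase (ii) is due to the hubs: at the discontinuity of long-range percolation the resistance exponent never vanishes. The transition is sharp, in the sense that there is no interval of densities on which the mixing time is $N^{1+o(1)}$ but of larger order than $N$.

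Some questions remain. We do not prove that $\delta$ is continuous. At its possible jumps, which are at most countably many, we determine the exponent for the continuum model but only confine it between the two one-sided limits for the lattice model. We also leave open the exact order at $\beta=\beta_*$, and we do not treat the other boundary $\alpha=2$ of the diffusive phase.

\subsection{Techniques and outline of the paper}
Section \ref{sec:model} contains the model and the statements. The proofs are organised as follows.
\begin{itemize}[leftmargin=*]
\item \emph{The exponent}, Section \ref{sec:prel}. We represent the vertices as points of a half-plane, as is customary for hyperbolic graphs \cite{FM}. This gives an exactly self-similar network, and $\delta$ is its resistance exponent. As in \cite{DS,B1,DFH}, coarse-graining yields a submultiplicative inequality. Here it involves only the cost of moving along the bottom of the network, because passing through a hub is free on large scales.
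\item \emph{Upper bound, first part}, Section \ref{sec:up1}. This is the core of the paper. A hub lying under an edge of a path is usually able to attach to that edge. After a small increase of $\beta$ we can therefore cut loops out of \emph{any} path, at a positive fraction of the scales around each of its sites. The cost of a flow drops by a polynomial factor, also when $\delta=0$. Local shortcuts are a classical route to strict inequalities \cite{BK,B2}; the point here is that they need no lower bound on resistances. The estimate that supplies the good scales is proved in the appendix.
\item \emph{Upper bound, second part}, Section \ref{sec:up2}. The gain at one large scale feeds a recursion with no logarithmic loss. It gives a Sobolev inequality, and Nash's argument \cite{DSC} then bounds the mixing time.
\item \emph{Lower bounds}, Section \ref{sec:low}. We find an interval of large internal resistance which is almost isolated from the rest of the graph. The idea of discarding short end pieces of the interval is borrowed from \cite{DS,B1}.
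\end{itemize}
Section \ref{sec:end} puts the pieces together.

\section{Model and results}\label{sec:model}

\subsection{Scale-free percolation on the cycle}
Throughout the paper
\[
\alpha>2,\qquad \tau=1+2/\alpha,\qquad a:=\alpha/2>1,
\]
so that $\gamma=2$. Fix $\beta>0$. The graph $G_N=G_N(\beta)$ has vertex set $\T_N=\Z/N\Z$. Its vertices carry independent weights with $\P(W_x\ge t)=t^{-(\tau-1)}$ for $t\geq1$. Given the weights, each pair $x,y$ is joined independently with probability
\[
1-\exp\{-\beta W_xW_y\|x-y\|^{-\alpha}\},
\]
where $\|\cdot\|$ is the distance on the cycle. In addition, consecutive vertices are always joined. The case $\beta=1$ is the model of \cite{CS}.

The continuum version $\hG_N=\hG_N(\beta)$ is defined by the same rules, with $\T_N$ replaced by a Poisson process of unit intensity on the circle $\R/N\Z$.

\subsection{The random walk and its mixing time}
On a finite connected graph $G$, let $D_x$ be the degree of $x$ and $D_G=\sum_xD_x$. The lazy simple random walk has transition matrix $P$ with $P(x,x)=1/2$ and $P(x,y)=1/(2D_x)$ for adjacent $x,y$. Its reversible measure is $\pi(x)=D_x/D_G$. We put
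\[
\tmix(G):=\min\big\{t:\ \max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}<\tfrac14\big\},
\]
and write $\trel(G)$ for the inverse of the spectral gap of $P$.

\subsection{Main results}
An event holds w.h.p.\ if its probability tends to $1$ as $N\to\infty$.

\begin{theorem}\label{thm:exp}
There is a non-increasing function $\delta:(0,\infty)\to[0,1)$, depending only on $\alpha$, such that for all $\beta,\varepsilon>0$, w.h.p.,
\begin{align*}
N^{1+\delta(\beta)-\varepsilon}&\le \trel(\hG_N),\ \tmix(\hG_N)\le N^{1+\delta(\beta)+\varepsilon},\\
N^{1+\delta(\beta+)-\varepsilon}&\le \trel(G_N),\ \tmix(G_N)\le N^{1+\delta(\beta-)+\varepsilon}.
\end{align*}
In particular, $\log\tmix(G_N)/\log N\to1+\delta(\beta)$ in probability for all but countably many $\beta$.
\end{theorem}

\begin{theorem}\label{thm:trans}
There is $\beta_*\in(0,\infty)$ such that $\delta$ is positive and strictly decreasing on $(0,\beta_*)$ and vanishes on $(\beta_*,\infty)$. Moreover,
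\begin{equation}\label{eq:explicit}
\delta(\beta)\ge1-\frac{\alpha-1}{\alpha-2}\Big(\frac{4\beta}{\alpha-2}\Big)^{1/(\alpha-1)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:frozen}
If $\beta>\beta_*$, then
\[
\lim_{A\to\infty}\liminf_{N\to\infty}\P\big(N/A\le\trel(G_N),\ \tmix(G_N)\le AN\big)=1.
\]
\end{theorem}

\begin{remark}
For $\beta=1$ and $\alpha\ge14$ the right-hand side of \eqref{eq:explicit} is positive. For these $\alpha$, the mixing time of the model of \cite{CS} on the critical line thus lies w.h.p.\ between $N^{1+c}$ and $N^{2-c}$ for some $c>0$. It matches neither of the adjacent phases.
\end{remark}

\subsection{Notation}
The positive constants $c,C$ may change from line to line. They may depend on parameters that have been fixed, but not on the scale under consideration. We write $\sigma_+=\max(\sigma,0)$ and $\|X\|_p=\E[|X|^p]^{1/p}$. For integers $k$ and $m\geq 1$, $\nu_{k,m}$ is the uniform probability measure on $[km,(k+1)m)\cap\Z$.

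\section{Preliminary results}\label{sec:prel}

\subsection{Flows and resistances}
All edges have unit resistance. The energy of a function is $\cE(f)=\sum(f(x)-f(y))^2$, the sum being over the edges $\{x,y\}$. The energy of a flow is $\|\theta\|^2=\sum_e\theta_e^2$. For probability measures $\omega,\omega'$ on the vertices, let
\begin{equation}\label{eq:R}
R(\omega,\omega'):=\min\{\|\theta\|^2:\ {\rm div}\,\theta=\omega-\omega'\}=\sup_f\frac{(\omega(f)-\omega'(f))^2}{\cE(f)}.
\end{equation}
Vertices are identified with Dirac masses. On vertices, $R$ is a metric, and it decreases when the graph is enlarged. We use the following standard bounds \cite[Chapters 10, 12, 13]{LP}, the first of which holds for every non-constant $f$:
\begin{equation}\label{eq:std}
\trel\ge\frac{\min_{b\in\R}\sum_x(f(x)-b)^2}{\cE(f)},\qquad (\trel-1)\log2\le\tmix\le CD_G\max_{x,y}R(x,y).
\end{equation}
It is therefore enough to bound $\tmix$ from above and $\trel$ from below.

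\subsection{A self-similar network}
Call $U_x:=W_x^{1/a}$ the \emph{height} of $x$, so that $\P(U_x>u)=1/u$ for $u\ge1$. For $z=(x,u)$ and $z'=(x',u')$ put
\[
p_\beta(z,z'):=1-\exp\big\{-\beta\,(uu'/|x-x'|^2)^a\big\}.
\]
In terms of positions and heights, this is the connection probability of SFP.

Let $\cP$ be a Poisson process on $\R\times[1,\infty)$ with intensity $\mu=u^{-2}\,{\rm d}x\,{\rm d}u$. We call its elements \emph{points}, and join each pair independently by a \emph{bond} with probability $p_\beta$. The length of a bond is the distance between the positions of its endpoints. Both $\mu$ and $p_\beta$ are invariant under dilations. Hence \emph{the points of height at least $m$ and their bonds, scaled by $1/m$, have the law of the whole configuration}.

The network $\cN$ has as vertices the points and the \emph{sites} $k\in\Z$. Besides the bonds it has the \emph{base edges} $\{k,k+1\}$ and $\{z,k\}$, for each $k\in\Z$ and each point $z$ with position in $[k,k+1)$. We say that these points and base edges belong to the \emph{cell} $k$. Let $\cN_n$ be the subnetwork induced by the sites $0,\dots,n$ and the points in $[0,n)\times[1,n)$. The network $\cN(\T_N)$ is defined like $\cN$, but on the circle $\R/N\Z$. It has the same points and bonds as $\hG_N$.

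Events that can only be destroyed by adding points or bonds are positively correlated. This follows from Harris' inequality for the bonds given $\cP$, and then from \cite[Theorem 20.4]{LaPe}. We refer to it as the FKG inequality.

\begin{lemma}\label{lem:long}
Let $I$ be an interval of length $\ell$, on the line or on the circle. With probability at least $c$, no bond longer than $\ell/2$ has an endpoint above $I$. For $t\ge3$, the probability that a bond longer than $t\ell$ has an endpoint above $I$ is at most $Ct^{-1/2}$.
\end{lemma}
\begin{proof}
We may add the points of height in $(0,1)$ and rescale to $\ell=1$. Cut the space into unit intervals, $I$ being the one of index $0$. Let $Y_k$ be the sum of $u^a$ over the points above the $k$-th interval. Put $\vartheta=3/(4a)<1$. The heights below $1$ give a contribution of finite mean to $Y_k$, since $a>1$. The others give a contribution with a finite $\vartheta$-th moment, since $a\vartheta<1$. So $\E Y_k^\vartheta\le C$.

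Given the points, the first event has probability at least $\exp\{-CY_0\sum_kY_k(1+|k|)^{-\alpha}\}$. The sum is a.s.\ finite because $\alpha\vartheta=3/2$. The second event has probability at most
\[
C\,\E\Big[\Big(Y_0\sum_{|k|\ge t-1}Y_k|k|^{-\alpha}\Big)^{\vartheta}\Big]\le C\sum_{|k|\ge t-1}|k|^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Random paths and their load}
Consider a probability measure on self-avoiding paths of a finite subnetwork of $\cN$; we call it a \emph{random path}. Let $\Theta_k$ be the probability that it visits the site $k$. Its \emph{load} is $\sum_k\Theta_k^2$. Points do not contribute to the load. The mean of the unit flows along the paths is a flow $\theta$ with $|\theta_e|\le1$ and
\begin{equation}\label{eq:cellflow}
\sum_{e\text{ base edge of cell }k}|\theta_e|\le2\Theta_k.
\end{equation}

Conversely, let $M$ be two plus the largest number of points in a cell of the subnetwork, so that sites have degree at most $M$. The unit current flow between two sites $i\neq j$ is acyclic, and hence comes from a random path with $\Theta_k\le\sum_{e\ni k}|\theta_e|$. By the Cauchy--Schwarz inequality,
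\begin{equation}\label{eq:load}
\text{there is a random path from $i$ to $j$ with load at most }2M\max\{R(i,j),1\}.
\end{equation}
This is also trivially true for $i=j$.

\subsection{The resistance exponent}
Let $R_n$ be the resistance in $\cN_n$ and put
\[
\Delta_n:=\max_{0\le i,j\le n}R_n(i,j),\qquad r_p(n):=\max_{0\le i,j\le n}\|R_n(i,j)\|_p,\qquad \delta_p:=\limsup_{n\to\infty}\frac{\log r_p(n)}{\log n}.
\]
Both $\Delta_n$ and $r_p(n)$ lie in $[1,n]$. Covering $[0,n]$ by intervals of length $m\le n$ gives $r_p(n)\le\lceil n/m\rceil r_p(m)$. So $\delta_p$ can be computed along the powers of any fixed integer. We define
\[
\delta(\beta):=\delta_1\in[0,1],
\]
which is clearly non-increasing in $\beta$.

\begin{proposition}\label{prop:delta}
For every $p\ge1$ we have $\|\Delta_n\|_p=n^{\delta+o(1)}$.
\end{proposition}
\begin{proof}
\emph{Upper bound.} The network $\cN_{km}$ contains $k$ independent consecutive copies of $\cN_m$. The triangle inequality and Rosenthal's inequality \cite{Ro} give
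\[
r_p(km)\le C_p\big(k\,r_1(m)+k^{1/p}r_p(m)\big).
\]
Let $s>\max(\delta,1/p)$ and fix $k$ with $C_pk^{1/p}\le k^s/2$. Then $b_j=k^{-js}r_p(k^j)$ satisfies $b_{j+1}\le C+b_j/2$, so it is bounded. Thus $\delta_p\le\max(\delta,1/p)$. Since $\delta_p$ is non-decreasing in $p$, it follows that $\delta_p=\delta$ for all $p$. Finally, $\|\Delta_n\|_p\le(n+1)^{2/q}r_q(n)$ for every $q\ge p$.

\emph{Lower bound.} In $\cN_{mn}$, the points of height at least $m$, scaled by $1/m$, define a coarse copy of $\cN_n$. Let $V$ be their number. This copy is independent of the fine copies of $\cN_m$ on the blocks $[km,(k+1)m]$.

Given two coarse sites, take a random path between them as in \eqref{eq:load}, with flow $\theta$. We lift $\theta$ to $\cN_{mn}$, sending the coarse site $k$ to $km$. Bonds are kept. A coarse base edge $e=\{k,k+1\}$ is replaced by the unit current flow $\phi_e$ from $km$ to $(k+1)m$ in the $k$-th fine copy. A coarse base edge $e=\{z,k\}$ is replaced by the actual base edge of $z$, followed by the unit current flow $\phi_e$ in the $k$-th fine copy from the site of $z$ to $km$.

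The bonds and base edges of the coarse points carry a total energy of at most $V^2$. In the $k$-th fine copy,
\begin{equation}\label{eq:cs}
\Big\|\sum_e\theta_e\phi_e\Big\|^2\le\Big(\sum_e|\theta_e|\Big)\sum_e|\theta_e|\,\|\phi_e\|^2,
\end{equation}
where $e$ runs over the base edges of the coarse cell $k$. By \eqref{eq:cellflow}, the expectation of \eqref{eq:cs} given the coarse network is at most $4\Theta_k^2r_1(m)$. Any site of $\cN_{mn}$ is within expected resistance $r_1(m)$ of a multiple of $m$. Hence
\[
r_1(mn)\le\big(8\,\E[M\Delta_n]+2\big)\,r_1(m)+\E V^2.
\]
Iterating with $n$ fixed gives $n^\delta\le8\,\E[M\Delta_n]+2$. The number of points in a cell is Poisson with mean less than $1$, and $1\le\Delta_n\le n$. So $\E[M\Delta_n]\le C(\log n)^2\,\E\Delta_n$, which concludes the proof.
\end{proof}

\subsection{Degrees}
If $U$ is a height, then splitting according to whether $uU>L^2$ gives
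\begin{equation}\label{eq:pbound}
\E\big[p_\beta((0,u),(L,U))\big]\le Cu/L^2.
\end{equation}
In $G_N$, given $U_x=u$, the degree $D_x$ is thus a sum of independent Bernoulli variables of total mean at most $C\sum_L\min(1,u/L^2)\le C\sqrt u$. The same computation applies to the bonds of $\hG_N$. Since $\E U^{3/4}<\infty$,
\begin{equation}\label{eq:deg}
\E\big[D_x^{3/2}\big]\le C\ \text{ in }G_N,\qquad \E D_{G_N}\le CN,\qquad \E D_{\hG_N}\le CN.
\end{equation}

\section{Upper bound. First part: shortcuts}\label{sec:up1}

Let $\cM_n$ be the subnetwork of $\cN$ induced by the sites $0,\dots,2n$ and the points in $[-n,3n)\times[1,n)$. For $x\in[0,n)$, let $\cM_n^x$ be obtained by adding the point $z^*=(x,n)$, with its base edge and its random bonds. Let $\cL_n$ be the least load of a random path in $\cM_n$ whose ends have laws $\nu_{0,n}$ and $\nu_{1,n}$. Let $\cL_n^x$ be the least load of a random path in $\cM_n^x$ which starts at $z^*$ and whose other end has law $\nu_{0,n}$. The upper bounds on $G_N$ will all be deduced from the size of
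\[
\cA_n(\beta):=\max\Big\{\|\cL_n\|_8,\ \sup_{x\in[0,n)}\|\cL_n^x\|_8\Big\}.
\]

\begin{proposition}\label{prop:gain}
If $\beta_0<\beta_1$, there is $c>0$ such that $\cA_n(\beta_1)\le n^{\delta(\beta_0)-c}$ for all large $n$.
\end{proposition}

\begin{proposition}\label{prop:large}
There are $n\ge3$ and $\beta_1<\infty$ such that $32\,\cA_n(\beta_1)<1$.
\end{proposition}

\subsection{Sprinkling}
Fix $\beta_0<\beta_1$ and start from $\cN$ with parameter $\beta_0$. Independently for each \emph{ordered} pair of points, let $z$ \emph{call} $z'$ with probability $p_{(\beta_1-\beta_0)/2}(z,z')$. Adding a bond for each call produces the network with parameter $\beta_1$. Let $\cF$ be generated by $\cP$, the $\beta_0$-bonds and the $\beta_1$-bonds of $z^*$. The calls are conditionally independent given $\cF$.

\begin{lemma}\label{lem:short}
There are $\eta\in(0,1)$, $c>0$ and, for large $n$, an event $\cG\in\cF$ with $\P(\cG)\ge1-n^{-c}$, with the following property. Let $\pth$ be a self-avoiding path between two sites of $\cM_n(\beta_0)$. Using the calls and some auxiliary randomness, one can construct a self-avoiding path $\pth'$ in $\cM_n(\beta_1)$ such that:
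\begin{enumerate}[label=(\roman*)]
\item $\pth'$ has the same ends as $\pth$, and all its sites belong to $\pth$;
\item on $\cG$, we have $\P(k\in\pth'\,|\,\cF)\le n^{-c}$ for each site $k$ at distance more than $n^{1-\eta}$ from both ends.
\end{enumerate}
\end{lemma}

The construction depends on $\eta$, on an integer $K\geq4$ and on a constant $\Lambda\ge25K^2$. Two points $(x,u)$ and $(x',u')$ are \emph{close} if
\[
|x-x'|^2\le\Lambda uu'.
\]
In particular a point is close to itself. A point calls another point close to it with probability at least $q:=1-\exp\{-(\beta_1-\beta_0)\Lambda^{-a}/2\}$.

Let $J$ be the largest integer with $3K^J\le n^{1-\eta}$. For $1\le j\le J$ put $\ell=\ell_j:=K^j$. A \emph{$j$-hub} is a point with height in $[\ell/K,\ell)$. A \emph{$j$-interval} is an interval $Q=[i\ell,(i+1)\ell)$ with $i\in\Z$. Its \emph{flanks} are $Q^\pm=Q\pm2\ell$, and its \emph{window} $\widehat Q$ is the interval of length $5\ell$ spanned by the two flanks.

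We call $Q$ \emph{good} if there are $j$-hubs $z^\pm$, with positions $y^\pm\in Q^\pm$, such that every $\beta_0$-bond with exactly one endpoint above $(y^-,y^+)$ has an endpoint close to $z^-$ or to $z^+$. For each good $Q$ we fix such a pair in an $\cF$-measurable way.

\begin{lemma}\label{lem:good}
One can choose $\eta,K,\Lambda$ and $c>0$ so that the following holds for large $n$ and every site $k$. With probability at least $1-n^{-1-c}$, the $j$-interval containing $k$ is good for at least $\eta J$ values of $j\in\{1,\dots,J\}$.
\end{lemma}
The proof is given in Appendix \ref{app}.

\begin{proof}[Proof of Lemma \ref{lem:short}]
Let $\cG$ be the event that the conclusion of Lemma \ref{lem:good} holds for all $k\in\{0,\dots,2n\}$. Call an edge \emph{admissible} if it is a base edge, a $\beta_0$-bond or a bond between close points. Let $Q$ be a good $j$-interval. Its two hubs are close to each other, since $(5\ell)^2\le\Lambda(\ell/K)^2$. We claim that
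\begin{equation}\label{eq:attach}
\begin{gathered}
\text{an admissible edge with exactly one endpoint above $(y^-,y^+)$ has an endpoint}\\
\text{which is a point close to $z^-$ or $z^+$, or is one of the sites $\lfloor y^-\rfloor$, $\lfloor y^+\rfloor$.}
\end{gathered}
\end{equation}
For base edges this is clear, since a.s.\ $y^\pm\notin\Z$. For $\beta_0$-bonds it is the definition of goodness. Now let $b,b'$ be close points of heights $v,v'$, with only $b$ above $(y^-,y^+)$. One of the two hubs, say $z$ of height $u$, has its position between theirs. If $v\ge u$, then $b$ is close to $z$, because $(5\ell)^2\le\Lambda u^2$. If $v<u$, then $b'$ is close to $z$, because $z$ is higher than $b$ and is no farther from $b'$. This proves \eqref{eq:attach}.

We modify the path at the levels $j=J,J-1,\dots,1$, in this order. Throughout, it remains self-avoiding and made of admissible edges. At level $j$ we use only calls made by $j$-hubs. Different levels have disjoint sets of hubs, so these calls are independent of everything used before.

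Let $w_0,\dots,w_T$ be the current path at level $j$. Put $t_{-1}=t_0=0$. Let $t_{i+1}$ be the first time after $t_i$ at which the position of the path is at distance at least $5\ell$ from that of $w_{t_i}$, and let $t_{i+1}=T$ if there is no such time. The $i$-th \emph{piece} consists of the times in $[t_i,t_{i+1})$. It meets at most $11$ of the $j$-intervals. Choose a residue modulo $3$ uniformly. For each piece $i$ in this residue class that visits a site, choose uniformly one of the $j$-intervals $Q$ in which it does so.

Suppose that $Q$ is good and that neither end of the path lies in $\widehat Q$; otherwise do nothing for this piece. Let $s$ and $s'$ be the first and the last time in the piece at which the path is at a site of $Q$. Two positions at distance at least $5\ell$ cannot both lie in $\widehat Q$. So the path is outside $\widehat Q$ at one of the times $t_{i-1},t_i$, and also at one of the times $t_{i+1},t_{i+2}$. It therefore uses an edge as in \eqref{eq:attach} between $t_{i-1}$ and $s$, and another one between $s'$ and $t_{i+2}$. Let $w$ and $w'$ be the endpoints given by \eqref{eq:attach}. They are not sites of $Q$, so $w$ is visited strictly before $s$ and $w'$ strictly after $s'$.

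Each of $w,w'$ is close to one of the two hubs, or is joined to one by a base edge. With conditional probability at least $q^3$, the at most three calls needed to join $w$ to $w'$ through $z^-$ and $z^+$ are made. In that case we replace the part of the path between $w$ and $w'$ by this connection. It uses only admissible edges and no new site. The hubs belong to $\cM_n$, because $3\ell\le n$.

The time intervals $[t_{i-1},t_{i+2}]$ of the chosen pieces have disjoint interiors, so all the replacements can be made together. We then erase loops and pass to the next level. The final path $\pth'$ satisfies (i).

Let $k$ be as in (ii). The window of the $j$-interval containing $k$ lies within distance $3\ell$ of $k$, so it contains neither end of the path. If this interval is good and $k$ is still on the path at level $j$, then $k$ is removed with conditional probability at least $q^3/33$. On $\cG$ it survives all levels with probability at most $(1-q^3/33)^{\eta J}\le n^{-c}$.
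\end{proof}

\subsection{Proof of Proposition \ref{prop:gain}}
Two consecutive copies of $\cN_n$ are contained in $\cM_n$. By \eqref{eq:load} and Proposition \ref{prop:delta}, there is an $\cF$-measurable $S$, with $\|S\|_{16}\le n^{\delta(\beta_0)+o(1)}$, such that any two sites $i,j$ of $\cM_n(\beta_0)$ are joined by a random path of load at most $S$. Let $\Theta_k^{ij}$ be its visiting probabilities. Apply Lemma \ref{lem:short} to it, and average over the auxiliary randomness. We get a random path in $\cM_n(\beta_1)$ with visiting probabilities $\widetilde\Theta_k^{ij}\le\Theta_k^{ij}$.

Write $k\approx ij$ if $k$ is within distance $n^{1-\eta}$ of $i$ or of $j$. On $\cG$, for $k\not\approx ij$,
\[
\E\big[(\widetilde\Theta^{ij}_k)^2\,\big|\,\cF\big]\le\Theta_k^{ij}\,\E\big[\widetilde\Theta^{ij}_k\,\big|\,\cF\big]\le n^{-c}(\Theta^{ij}_k)^2.
\]
Let $\omega$ be an $\cF$-measurable probability measure on pairs of sites, and put
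\[
\rho:=\max_k\omega(\{(i,j):k\approx ij\}).
\]
Mixing the new random paths according to $\omega$ gives a random path whose load $\cL$ is at most $S$. By the Cauchy--Schwarz inequality,
\[
\cL\le2\sum_{i,j}\omega_{ij}\sum_{k\not\approx ij}(\widetilde\Theta^{ij}_k)^2+2\rho\sum_{i,j}\omega_{ij}\sum_{k\approx ij}(\Theta^{ij}_k)^2.
\]
Hence $\E[\cL/S]\le3n^{-c}+2\E\rho$. Since $\cL/S\le1$,
\begin{equation}\label{eq:mix}
\|\cL\|_8\le\|S\|_{16}\,\|\cL/S\|_{16}\le n^{\delta(\beta_0)+o(1)}\,(3n^{-c}+2\E\rho)^{1/16}.
\end{equation}

For $\cL_n$ take $\omega=\nu_{0,n}\otimes\nu_{1,n}$, for which $\rho\le Cn^{-\eta}$.

For $\cL_n^x$ consider the points in $[x,x+n^{1-\eta/2}]\times[n^{1-\eta},n)$. Each of them is bonded to $z^*$ with probability at least $1-\e^{-\beta_1}$. Let the path go from $z^*$ to a uniformly chosen such neighbour and then to its site. If there is no such neighbour, let it use the base edge of $z^*$. Let $\omega$ be the product of the law of the site reached and $\nu_{0,n}$. We continue the path as above and erase loops.

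By Poisson tail bounds, with probability at least $1-1/n$ there are at least $cn^{\eta/2}$ such neighbours, and no interval of length $3n^{1-\eta}$ lies under more than $(\log n)^2$ of them. So $\E\rho\le n^{-\eta/3}$ for large $n$, uniformly in $x$. The proposition follows from \eqref{eq:mix}.\qed

\subsection{Proof of Proposition \ref{prop:large}}
Fix $n$. Loads are at most $2n+1$. As $\beta\to\infty$, the probability that all pairs of points of $\cM_n^x$ are bonded tends to $1$, uniformly in $x$. On this event, let $B$ be one plus the largest number of consecutive empty cells among $0,\dots,2n-1$. We route each path from its ends along base edges to the nearest points, and join these points by a bond. If there is no point at all we use only base edges. In both cases $\Theta_k\le CB/n$ for all $k$, so the load is at most $CB^2/n$. Each cell is non-empty with probability at least $1/3$, independently of the others. Hence
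\[
\limsup_{\beta\to\infty}\cA_n(\beta)\le C(\log n)^2/n,
\]
which is smaller than $1/32$ for large $n$.\qed

\section{Upper bound. Second part: from loads to mixing}\label{sec:up2}

\begin{proposition}\label{prop:criterion}
Suppose that $32\,\cA_n(\beta_1)\le n^\sigma$ for some $n\ge3$ and $\sigma\ne0$. Then for every $\beta>\beta_1$ the sequence $\tmix(G_N(\beta))/N^{1+\sigma_+}$ is tight.
\end{proposition}

In this section $n,\sigma,\beta_1$ and $\beta$ are fixed, and constants may depend on them. For $4m<N$, let $H_{k,m}$ be the resistance $R(\nu_{k,m},\nu_{k+1,m})$ in the subgraph of $G_N(\beta)$ induced by the arc $[(k-1)m,(k+3)m]$.

\begin{lemma}\label{lem:blocks}
If $m$ is a power of $n$, then $\|H_{k,m}\|_8\le Cm^{\sigma_+}$.
\end{lemma}

We first deduce the proposition.

\subsection{Proof of Proposition \ref{prop:criterion}}
Write $|f|_q=(N^{-1}\sum_x|f(x)|^q)^{1/q}$. Let $m_j=n^j$, and let $j_0$ be the largest $j$ with $4m_j<N$. Extend $f:\T_N\to\R$ periodically to $[0,N')$, where $N'=\lceil N/m_{j_0}\rceil m_{j_0}\le2N$. For $j\le j_0$, let $f_j$ be equal to $\nu_{k,m_j}(f)$ on $[km_j,(k+1)m_j)$. Let $f_{j_0+1}$ be the constant $\nu_{0,m_{j_0}}(f)$. Note that $f_0=f$.

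Each value of $f_j-f_{j+1}$ is bounded by a sum of boundedly many differences between neighbouring block averages at scale $m_j$, and each difference is used for boundedly many blocks. Put $H_j^*=\max_kH_{k,m_j}$, over the at most $2N/m_j$ relevant values of $k$. Each edge lies in boundedly many of the corresponding arcs. So \eqref{eq:R} gives
\[
|f_j-f_{j+1}|_{12}^{12}\le C\,\frac{m_j}N\sum_k|\nu_{k,m_j}(f)-\nu_{k+1,m_j}(f)|^{12}\le C\,\frac{m_j}N\big(H_j^*\,\cE(f)\big)^6.
\]
Summing over $j$, we get for all $f$
\begin{equation}\label{eq:sob}
\min_b|f-b|_{12}^2\le\Sigma\,\cE(f),\qquad\text{where }\ \Sigma^{1/2}:=C\sum_{j\le j_0}(m_j/N)^{1/12}(H_j^*)^{1/2}.
\end{equation}
By Lemma \ref{lem:blocks}, $\E H_j^*\le C(N/m_j)^{1/8}N^{\sigma_+}$. As $1/12>1/16$, it follows that $\E\Sigma^{1/2}\le CN^{\sigma_+/2}$.

We now pass to the measure $\pi$. Put $\Xi=|D|_{3/2}$, where $D$ is the degree function. Since $D_{G_N}\ge N$, H\"older's inequality gives $\|f\|_{L^4(\pi)}^4\le\Xi\,|f|_{12}^4$. If $\pi(g)=0$, then $\|g\|_{L^4(\pi)}\le2\min_b\|g-b\|_{L^4(\pi)}$. Moreover $\cE(g)=2D_{G_N}\langle g,(I-P)g\rangle_\pi$. If in addition $\|g\|_{L^1(\pi)}\le2$, we obtain from \eqref{eq:sob}
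\[
\|g\|_{L^2(\pi)}^3\le\|g\|_{L^1(\pi)}\|g\|_{L^4(\pi)}^2\le T\,\langle g,(I-P)g\rangle_\pi,\qquad T:=16\,\Xi^{1/2}\,\Sigma\,D_{G_N}.
\]
Apply this to $g_t=P^t(x,\cdot)/\pi-1$, and put $v_t=\|g_t\|^2_{L^2(\pi)}$. The spectrum of $P$ lies in $[0,1]$, so
\[
v_t-v_{t+1}=\langle g_t,(I-P^2)g_t\rangle_\pi\ge\langle g_t,(I-P)g_t\rangle_\pi\ge v_t^{3/2}/T.
\]
By convexity, $v_{t+1}^{-1/2}-v_t^{-1/2}\ge1/(2T)$. Hence $\|P^t(x,\cdot)-\pi\|_{\rm TV}\le v_t^{1/2}/2\le T/t$, and $\tmix\le4T+1$. By \eqref{eq:deg} and the bound on $\Sigma$, the sequence $T/N^{1+\sigma_+}$ is tight.\qed

\subsection{Proof of Lemma \ref{lem:blocks}}
Fix a large constant $u_0$. Let $\Gamma_m$ be the simple graph on $\{-m,\dots,3m\}$ in which distinct $i,j$ are adjacent if $|i-j|=1$, or if a $\beta_1$-bond joins two points of $[-m,3m)\times[u_0,m)$ lying in the cells $i$ and $j$. For $x\in[0,m)$, define $\Gamma_m^x$ in the same way after adding the point $(x,m)$. Put
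\[
h_m:=\max\Big\{\|R_{\Gamma_m}(\nu_{0,m},\nu_{1,m})\|_8,\ \sup_x\|R_{\Gamma_m^x}(\lfloor x\rfloor,\nu_{0,m})\|_8\Big\}\le2m.
\]

\emph{Step 1: a recursion.} We claim that, for $m\ge u_0$,
\begin{equation}\label{eq:rec}
h_{mn}\le32\,\cA_n(\beta_1)\,h_m+C.
\end{equation}
Consider $\Gamma_{mn}$ or $\Gamma_{mn}^x$. Its points of height at least $m$, scaled by $1/m$, define a coarse copy of $\cM_n$ or of $\cM_n^{x/m}$. Let $V$ be their number. Condition on these points and on the bonds between them, and take a random path realising $\cL_n$ or $\cL_n^{x/m}$, with flow $\theta$.

We lift $\theta$ by sending the coarse site $k$ to the measure $\nu_{k,m}$, and each coarse point to the cell in which it lies. Coarse edges are lifted as follows.
\begin{itemize}[leftmargin=*]
\item A bond becomes the corresponding edge, or the zero flow if its endpoints lie in the same cell. A path uses at most $V$ bonds, so this part of the lifted flow has energy at most $V^2$.
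\item A base edge $e=\{k,k+1\}$ becomes the optimal flow $\phi_e$ from $\nu_{k,m}$ to $\nu_{k+1,m}$ in the translate of $\Gamma_m$ by $km$.
\item A base edge $e=\{z,k\}$ becomes the optimal flow $\phi_e$ from the cell of $z$ to $\nu_{k,m}$, in the same translate enlarged by the bonds from $z$ to its points. Since $z$ has height at least $m$, this graph dominates a translate of some $\Gamma_m^{x'}$.
\end{itemize}
All these translates lie in $[-mn,3mn]$, because $0\le k\le2n$ and $n\ge3$. The lifted flow has the divergence required in the definition of $h_{mn}$.

The points of height below $m$ are independent of the conditioning, so each $\|\phi_e\|^2$ has conditional $L^8$ norm at most $h_m$. Let $\Phi_k=\sum_e\theta_e\phi_e$, summed over the base edges of the coarse cell $k$. By \eqref{eq:cs} and \eqref{eq:cellflow}, the conditional $L^8$ norm of $\|\Phi_k\|^2$ is at most $4\Theta_k^2h_m$. Each edge lies in at most four of the translates, so the total energy is at most $2V^2+8\sum_k\|\Phi_k\|^2$. Its conditional $L^8$ norm is at most $2V^2+32\,h_m\sum_k\Theta_k^2$. This proves \eqref{eq:rec}. Since $\sigma\neq0$, iteration gives $h_m\le Cm^{\sigma_+}$ for all powers $m$ of $n$.

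\emph{Step 2: comparison with $G_N$.} Let $Y_i$ be the sum of $u^a$ over the points of height $u\geq u_0$ in the cell $i$. Their number is Poisson with mean $1/u_0$, and each summand exceeds $t$ with probability at most $u_0t^{-1/a}$. If a sum of $l$ terms exceeds $t$, one of them exceeds $t/l$. So for all $t>0$
\[
\P(Y_i>t)\le\sum_{l\ge1}\frac{u_0^{-l}}{l!}\,l^{1+1/a}\,u_0t^{-1/a}\le(1+C'/u_0)\,t^{-1/a},
\]
with an absolute constant $C'$. We can thus couple the points with the weights of $G_N$ so that $Y_i\le(1+C'/u_0)^aW_i$ along an arc.

Given the points, the edges $\{i,j\}$ of $\Gamma_m$ with $|i-j|\ge2$ are present independently, with probabilities at most $1-\exp\{-\beta_1Y_iY_j(|i-j|-1)^{-\alpha}\}$. Since $\beta_1<\beta$, we can choose $u_0$ and $L_0$ so large that every edge of $\Gamma_m$ longer than $L_0$ is an edge of $G_N(\beta)$, under a suitable coupling. Rerouting the shorter edges along the cycle multiplies the energy of a flow by at most a constant depending on $L_0$. Hence $\|H_{k,m}\|_8\le Ch_m$.\qed

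\section{Lower bounds}\label{sec:low}

\begin{proposition}\label{prop:lower}
Let $\beta<\beta'$ and $\varepsilon>0$. Then w.h.p.\ both $\trel(G_N(\beta))$ and $\trel(\hG_N(\beta'))$ are at least $N^{1+\delta(\beta')-\varepsilon}$.
\end{proposition}

\begin{proposition}\label{prop:linear}
For every $\beta$, the sequences $N/\trel(G_N)$ and $N/\trel(\hG_N)$ are tight.
\end{proposition}

When $\delta(\beta')=0$, the first proposition follows from the second. Otherwise it rests on the next lemma.

\subsection{An almost isolated interval}
\begin{lemma}\label{lem:trap}
Suppose that $\delta=\delta(\beta')>0$, and let $\varepsilon>0$. Then w.h.p.\ there is a function $g$ on $\cN(\T_N)$, taken with parameter $\beta'$, such that $\cE(g)\le N^{-\delta+\varepsilon}$, $g=0$ outside an arc of length $N/4$, and $g\ge1/2$ at all sites and points over an arc of length $N^{1-\varepsilon}$.
\end{lemma}
\begin{proof}
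Let $\eta>0$ be small. Let $n$ be a power of $N$ to be chosen below, and put $s=\lfloor n^{1-\eta}\rfloor$ and $t=\E\Delta_n/2=n^{\delta+o(1)}$. Consider an arc $I$ of length $n$ with integer ends, and the following three events.
\begin{enumerate}[label=(\alph*)]
\item The copy of $\cN_n$ on $I$ has $\Delta_n\ge t$.
\item No point above $I$ has height at least $n$.
\item No bond longer than $s$ has exactly one endpoint above $I$.
\end{enumerate}
By Proposition \ref{prop:delta} and the Paley--Zygmund inequality, (a) has probability $n^{-o(1)}$. Event (b) has probability $\e^{-1}$. Event (c) holds if, for each $\ell=2^is\le n$ with $i\geq0$, no bond longer than $\ell$ has an endpoint within distance $2\ell$ of an end of $I$. This is an intersection of $O(\eta\log n)$ events of the kind considered in Lemma \ref{lem:long}. By the FKG inequality, (a)--(c) hold together with probability at least $n^{-C_0\eta}$ for large $n$, where $C_0$ does not depend on $\eta$.

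Take $n=\lfloor N^{1-4(C_0+2)\eta}\rfloor$ and $Z=\lceil n^{(C_0+1)\eta}\rceil$, so that $N/n\ge Z^4$. Cut the circle into $Z$ equal arcs, and place a candidate $I$ near the middle of each. If in (c) we consider only bonds inside the surrounding arc, the events for different candidates are independent. So w.h.p.\ one candidate succeeds. By Lemma \ref{lem:long}, the probability that some candidate has a bond leaving its surrounding arc is at most $CZ(Zn/N)^{1/2}\to0$. Hence w.h.p.\ some $I$ satisfies (a)--(c). We identify it with $[0,n)$. Since $\delta>0$, Proposition \ref{prop:delta} and Markov's inequality with a high moment show that w.h.p.\ all the $N$ translates of $\cN_s$ have $\Delta_s+2\le t/144$.

There is a site $x$ with $R_n(x,0)\ge t/9$ and $R_n(x,n)\ge t/9$. Indeed, if $R_n(0,n)\ge t/4$, take the first $x$ with $R_n(0,x)\ge t/8$ and use that consecutive sites are at resistance at most $1$. Otherwise take any $x$ with $R_n(0,x)\ge t/2$, which exists by (a).

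By \eqref{eq:R} there are functions $g_1,g_2$ on $\cN_n$, of energy at most $9/t$, with $g_1(x)=g_2(x)=1$ and $g_1(0)=g_2(n)=0$. Again by \eqref{eq:R}, each oscillates by at most $1/4$ on the sites and points over any interval $[k,k+s]\subset[0,n]$. Put $g=(\min(g_1,g_2)-1/4)_+$ on $\cN_n$, and $g=0$ elsewhere. Then $g$ vanishes within distance $s$ of both ends of $I$. By (b) and (c), only edges of $\cN_n$ contribute to $\cE(g)$, and so $\cE(g)\le18/t$. Finally, $g\ge1/2$ over an interval of length $s$ containing $x$. Taking $\eta$ small gives the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
We may assume that $\delta(\beta')>0$. Let $g$ be given by Lemma \ref{lem:trap}.

\emph{The continuum graph.} W.h.p.\ every arc of length $(\log N)^2$ lies under a point. An edge of $\hG_N$ between consecutive points can then be replaced by a path of at most $2(\log N)^2$ base edges, and each base edge is used at most twice. So the restriction of $g$ to the points has energy at most $C(\log N)^2\cE(g)$ in $\hG_N$. It is at least $1/2$ at $N^{1-\varepsilon-o(1)}$ points and vanishes at no fewer. As $\varepsilon$ is arbitrary, \eqref{eq:std} gives the claim.

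\emph{The lattice graph.} We construct a map $\psi$ from $\T_N$ to the points. Choose $\chi>0$ small enough that $\beta\big((1+\chi)/(1-2\chi)\big)^\alpha\le\beta'$. Colour each point red with probability $\chi$ and blue otherwise. For large $u$, a cell contains a blue point higher than $u$ with probability $1-\e^{-(1-\chi)/u}\ge(1-2\chi)/u$. Hence there are a constant $u_1$ and a coupling such that, whenever $U_x>u_1$, the cell $x$ contains a blue point of height at least $(1-2\chi)U_x$. We let $\psi(x)$ be this point.

For the remaining vertices, cut $\T_N$ into arcs with between $b$ and $2b$ vertices, where $b=\lceil(\log N)^A\rceil$ and $A(a-1)>2a$. W.h.p.\ there is a red point of height at least $b/(\log N)^2$ above each arc. We map to it all the vertices $x$ of the arc with $U_x\le u_1$. Their total weight is at most $2bu_1^a\le(b/(\log N)^2)^a$ for large $N$. Thus $\psi$ moves positions by at most $2b$, is at most $2b$-to-one, and satisfies
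\[
\sum_{x:\,\psi(x)=z}W_x\le(1-2\chi)^{-a}u^a\qquad\text{for every point $z$ of height }u.
\]

Call a pair $x,y$ \emph{long} if $\|x-y\|>4b/\chi$. The images of a long pair are distinct and at distance at most $(1+\chi)\|x-y\|$. Given the weights and the points, the probability that some long pair with image $\{z,z'\}$ is an edge of $G_N(\beta)$ is therefore at most $p_{\beta'}(z,z')$. These events are independent for different $\{z,z'\}$. So we can couple the edges in such a way that $\psi$ maps every long edge to a bond. Each bond has at most $4b^2$ preimages. The images of any other pair are joined by a path of at most $Cb$ base edges, and each base edge is used for at most $Cb^2$ such pairs.

It follows that $f=g\circ\psi$ has energy at most $Cb^3\cE(g)$ in $G_N$. It is at least $1/2$ at $N^{1-\varepsilon}/2$ vertices or more, and it vanishes at half of the vertices at least. We conclude by \eqref{eq:std}.\qed

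\subsection{Proof of Proposition \ref{prop:linear}}
Take $f(x)=\|x\|/N$. W.h.p.\ the numerator in \eqref{eq:std} is at least $cN$, so we must show that $\cE(f)$ is tight. The edges between consecutive vertices contribute at most $1$.

Let $A\geq1$. With probability at least $1-1/A$ all heights are at most $AN$. Let $L\le N$. For a height $U$, \eqref{eq:pbound} and the bound $1-\e^{-y}\le y$ give
\[
\E\big[p_\beta((0,u),(L,U));\,U\le AN\big]\le C\min\big\{u/L^2,\ (u/L^2)^a(AN)^{a-1}\big\}.
\]
We integrate against $u^{-2}{\rm d}u$ over $(0,AN]$, splitting at $u=L^2/(AN)$. This shows that two vertices at distance $L$ have heights at most $AN$ and are joined by a random edge with probability at most $CL^{-2}(1+\log(AN/L))$. The expected contribution of such edges to $\cE(f)$ is at most
\[
CN\int_0^N\frac{L^2}{N^2}\,\frac{1+\log(AN/L)}{L^2}\,{\rm d}L\le C(1+\log A),
\]
with a sum in place of the integral for $G_N$. Markov's inequality concludes the proof.\qed

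\subsection{Proof of \eqref{eq:explicit}}
If no bond of $\cN_n$ passes over the position $k+1$, then the base edge $\{k,k+1\}$ separates $0$ from $n$. The resistance $R_n(0,n)$ is at least the number of such edges. We bound from below the probability that no bond passes over a given position, which we take as the origin.

Fix $t>0$. With probability at least $cn^{-t}$ there is no point $(x,u)$ with $|x|\le n$ and $u>2|x|/t$. Condition on this event. By Jensen's inequality, no bond of $\cN_n$ passes over the origin with probability at least $\e^{-\lambda}$, where
\[
\lambda=\beta\iint_{[t/2,n]^2}\frac{(2x/t)^{a-1}(2y/t)^{a-1}}{(a-1)^2(x+y)^\alpha}\,{\rm d}x\,{\rm d}y\le\frac{4\beta t^{2-\alpha}}{(\alpha-2)^2}\log n+C.
\]
Here we used $4xy\le(x+y)^2$. Hence $\delta\ge1-t-4\beta t^{2-\alpha}/(\alpha-2)^2$. The choice $t^{\alpha-1}=4\beta/(\alpha-2)$ gives \eqref{eq:explicit}.\qed

\section{Proofs of the main theorems}\label{sec:end}
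Let $\beta_0<\beta$ and choose $\beta_1$ between them. By Propositions \ref{prop:gain} and \ref{prop:criterion}, there is $c=c(\beta_0,\beta)>0$ such that
\begin{equation}\label{eq:final}
\tmix(G_N(\beta))\big/N^{1+(\delta(\beta_0)-c)_+}\quad\text{is tight.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Given $\beta_0<\beta'$, choose $\beta$ between them. Comparing \eqref{eq:final} with Proposition \ref{prop:lower} yields
\[
\delta(\beta')\le(\delta(\beta_0)-c)_+.
\]
So $\delta<1$ everywhere, and $\delta$ is strictly decreasing where it is positive. By Propositions \ref{prop:large} and \ref{prop:criterion}, $\tmix(G_N(\beta))/N$ is tight for some $\beta$. Proposition \ref{prop:lower} then forces $\delta(\beta')=0$ for all $\beta'>\beta$. By \eqref{eq:explicit}, $\delta$ is positive near $0$. The theorem holds with $\beta_*=\sup\{\beta:\delta(\beta)>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frozen}]
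Use \eqref{eq:final} with $\beta_0\in(\beta_*,\beta)$, together with Proposition \ref{prop:linear} and \eqref{eq:std}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The lower bounds follow from Proposition \ref{prop:lower}; for $G_N$ we let $\beta'\downarrow\beta$. The upper bound for $G_N$ follows from \eqref{eq:final} by letting $\beta_0\uparrow\beta$.

It remains to bound $\tmix(\hG_N)$. W.h.p.\ every cell contains at most $\log N$ points. Extend a function $f$ on the points to $\cN(\T_N)$, by giving each site the value at the next point to its right. The difference of $f$ along a base edge is then a sum of at most $\log N$ differences between consecutive points. Each of these is used for at most $1+\log N$ base edges. So the extension has energy at most $C(\log N)^2$ times the energy of $f$ in $\hG_N$.

The network $\cN(\T_N)$ contains a copy of $\cN_N$ with its two ends identified, and every point is adjacent to a site. By \eqref{eq:R}, all resistances in $\hG_N$ are thus at most $C(\log N)^2(\Delta_N+2)$. We conclude by \eqref{eq:std}, \eqref{eq:deg} and Proposition \ref{prop:delta}.
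\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:good}}\label{app}
We measure positions from $k$, and let $Q_j$ be the $j$-interval containing $k$. All bonds are $\beta_0$-bonds. Choose $\eta\in(0,1/3)$ with
\begin{equation}\label{eq:eta}
a(1-\eta)(1-3\eta)>1.
\end{equation}
Put $\kappa=36K/\Lambda$; we shall take $\Lambda$ so large that $\kappa\le1$. In this appendix the constants $C$ depend only on $\alpha$ and $\beta_0$.

\subsection{Bonds inside a flank}
Call a flank of $Q_j$ \emph{clear} if there is a $j$-hub $z$ above its middle third with the following property: every bond that passes over $z$ and has both endpoints above the flank has an endpoint close to $z$.

With $\ell=\ell_j$, the middle third has no $j$-hub with probability $\e^{-(K-1)/3}$. A point at horizontal distance $y$ from a $j$-hub and not close to it has height less than $\kappa y^2/\ell$. By Mecke's formula \cite[Chapter 4]{LaPe}, the expected number of $j$-hubs above the flank that violate the property is at most
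\[
CK\iint_{[0,\ell]^2}\frac{(\kappa y^2/\ell)^{a-1}(\kappa y'^2/\ell)^{a-1}}{(y+y')^\alpha}\,{\rm d}y\,{\rm d}y'\le CK\kappa^{\alpha-2}.
\]
So one of the two flanks fails to be clear with probability at most $p_0:=2\e^{-(K-1)/3}+CK\kappa^{\alpha-2}$.

The flanks of $Q_j$ lie at distance between $\ell_j$ and $3\ell_j$ from $k$. Since $K\geq4$, these events are independent for different $j$. We choose $K$ with $K^{a\eta}\ge4$ and $2(4\e^{-(K-1)/3})^\eta\le K^{-a}$, and then $\Lambda$ so large that $p_0\le4\e^{-(K-1)/3}$. Then
\begin{equation}\label{eq:clear}
\P(\text{at least $\eta J$ levels have a flank that is not clear})\le2^Jp_0^{\eta J}\le K^{-aJ}.
\end{equation}

\subsection{Bonds leaving a flank}
Suppose that both flanks of $Q_j$ are clear, with hubs $z^\pm$, but that $Q_j$ is not good. Then some bond with one endpoint above $(y^-,y^+)$ passes over one of the two hubs, and has no endpoint close to this hub. It is not contained in the corresponding flank, so its length $L$ is at least $\ell_j/3$. Write its endpoints as $b=(x,v)$ and $b'=(x',v')$, with $|x|\le|x'|$. Then $|x|\le3\ell_j$ and $L/2\le|x'|\le10L$. The hub is within horizontal distance $6\ell_j$ of $b$ and $2|x'|$ of $b'$. Therefore
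\begin{gather}
|x|\le3\ell_j,\qquad v\le\kappa\ell_j,\label{eq:in}\\
|x'|\ge\ell_j/6,\qquad v'\le\kappa x'^2/\ell_j.\label{eq:out}
\end{gather}

For any point $b$, let $i(b)$ be the smallest $j\in\{1,\dots,J\}$ for which \eqref{eq:in} holds. For any point $b'$, let $o(b')$ be the largest such $j$ for which \eqref{eq:out} holds. We say that a bond $\{b,b'\}$ with $|x|\le|x'|\le10L$ \emph{blocks} the interval of levels $[i(b),o(b')]$, if these numbers exist and $i(b)\le o(b')$. We have just seen that $Q_j$ is good if its flanks are clear and the level $j$ is not blocked.

For a pair $b,b'$ as above, with $i(b)=i$ and $o(b')=o$,
\[
p_{\beta_0}(b,b')\le C\Big(\frac{vv'}{x'^2}\Big)^a=CK^{-a(o-i)}\,\varphi(b)\,\varphi'(b'),\qquad \varphi(b):=\Big(\frac v{\ell_i}\Big)^a,\quad\varphi'(b'):=\Big(\frac{v'\ell_o}{x'^2}\Big)^a.
\]
Both $\varphi$ and $\varphi'$ are at most $1$. By \eqref{eq:in} and \eqref{eq:out},
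\begin{align*}
\int_{\{i(b)=i\}}\varphi\,{\rm d}\mu&\le C\ell_i^{1-a}(\kappa\ell_i)^{a-1}=C\kappa^{a-1},\\
\int_{\{o(b')=o\}}\varphi'\,{\rm d}\mu&\le C\kappa^{a-1}\int_{\ell_o/6}^\infty\frac{\ell_o}{y^2}\,{\rm d}y\le C\kappa^{a-1}.
\end{align*}
Let $X_i$ be the sum of $\varphi(b)$ over the points with $i(b)=i$, and let $X'_o$ be the sum of $\varphi'(b')$ over the points with $o(b')=o$. The $X_i$ are independent of one another, and so are the $X'_o$. All of them have second moment at most $C\kappa^{a-1}$.

Take intervals $[i_r,o_r]$, $r=1,\dots,l$, with distinct left ends and distinct right ends. Bonds blocking different ones among them are distinct. Conditioning on $\cP$ and then using the Cauchy--Schwarz inequality, the probability that each of these intervals is blocked by a bond is at most
\[
\prod_rCK^{-a(o_r-i_r)}\cdot\Big\|\prod_rX_{i_r}\Big\|_2\,\Big\|\prod_rX'_{o_r}\Big\|_2\le\prod_rC\kappa^{a-1}K^{-a(o_r-i_r)}\le K^{-a\sum_r(o_r-i_r+1)}.
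\]
The last inequality holds after increasing $\Lambda$ once more.

The set of blocked levels is the union of a family of such intervals in which none contains another. A family of this kind is determined by its set of left ends and its set of right ends, so there are at most $4^J$ of them. Since $K^{a\eta}\ge4$,
\begin{equation}\label{eq:blocked}
\P(\text{at least $(1-2\eta)J$ levels are blocked})\le4^JK^{-a(1-2\eta)J}\le K^{-a(1-3\eta)J}.
\end{equation}
Outside the events in \eqref{eq:clear} and \eqref{eq:blocked}, at least $\eta J$ of the intervals $Q_j$ are good. Finally, $K^J\ge n^{1-\eta}/(3K)$. By \eqref{eq:eta}, the sum of the two probabilities is at most $n^{-1-c}$ for large $n$.\qed

\begin{thebibliography}{99}
\bibitem{B1} J.~B\"aumler. Distances in $1/\|x-y\|^{2d}$ percolation models for all dimensions. \emph{Comm. Math. Phys.} 404 (2023).
\bibitem{B2} J.~B\"aumler. Behavior of the distance exponent for $1/|x-y|^{2d}$ long-range percolation. Preprint, 2022.
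\bibitem{BBY} I.~Benjamini, N.~Berger and A.~Yadin. Long-range percolation mixing time. \emph{Combin. Probab. Comput.} 17 (2008).
\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{BFM} M.~Bode, N.~Fountoulakis and T.~M\"uller. On the largest component of a hyperbolic model of complex networks. \emph{Electron. J. Combin.} 22 (2015).
\bibitem{BKL} K.~Bringmann, R.~Keusch and J.~Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.} 760 (2019).
\bibitem{CS} A.~Cipriani and M.~Salvi. Scale-free percolation mixing time. \emph{Stochastic Process. Appl.} 167 (2024).
\bibitem{CrSl} N.~Crawford and A.~Sly. Simple random walk on long range percolation clusters I: heat kernel bounds. \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{DHH} M.~Deijfen, R.~van der Hofstad and G.~Hooghiemstra. Scale-free percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).
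\bibitem{DW} P.~Deprez and M.~V.~W\"uthrich. Scale-free percolation in continuum space. \emph{Commun. Math. Stat.} 7 (2019).
\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Nash inequalities for finite Markov chains. \emph{J. Theoret. Probab.} 9 (1996).
\bibitem{DFH} J.~Ding, Z.~Fan and L.-J.~Huang. The polynomial growth of effective resistances in one-dimensional critical long-range percolation. Preprint, 2025.
\bibitem{DS} J.~Ding and A.~Sly. Distances in critical long range percolation. arXiv:1303.3995.
\bibitem{FH} Z.~Fan and L.-J.~Huang. Spectral dimensions for one-dimensional critical long-range percolation. arXiv:2505.15037.
\bibitem{FHK} Z.~Fan, L.-J.~Huang and T.~Kumagai. Fluctuations of heat kernels and exit times on random graphs and application to the critical long-range percolation. arXiv:2611.09427.
\bibitem{FM} N.~Fountoulakis and T.~M\"uller. Law of large numbers for the largest component in a hyperbolic model of complex networks. \emph{Ann. Appl. Probab.} 28 (2018).
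\bibitem{KM} M.~Kiwi and D.~Mitsche. Spectral gap of random hyperbolic graphs and related parameters. \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{LaPe} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.
\bibitem{MS} D.~Mitsche and C.~Scali. Mixing time and isoperimetry of long-range percolation in the diffusive regime. arXiv:2610.11808.
\bibitem{Ro} H.~P.~Rosenthal. On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables. \emph{Israel J. Math.} 8 (1970).
\end{thebibliography}

\end{document}
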